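\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\announce}[2]{\par\medskip\noindent{\bf Theorem \ref{#1}}\quad{\sl #2}\par\medskip}

\title{On the Veech groups of the fibers of a $3$--manifold:\\
parabolic elements and totally real trace fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming Lehmer's conjecture, Leininger, Rafi, Rouse, Shinkle and Verberne proved that the fibers of a hyperbolic $3$--manifold whose Veech groups contain a parabolic element are discrete in each fibered face, and they gave a criterion for there to be only finitely many. We prove both statements unconditionally, the first in a quantitative form, and we give a cusped manifold with infinitely many such fibers. We also show that the algebraic degree of the dilatation of a fiber is almost linear in its Euler characteristic, and that only finitely many fibers have abelian trace field.
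\end{abstract}

\section{Introduction}

Let $M$ be an orientable hyperbolic $3$--manifold of finite volume which fibers over the circle. Let $F$ be an open fibered face of the unit ball of the Thurston norm $\|\cdot\|$, let $\cC\subset H^1(M;\R)$ be the open cone on $F$, and let $\cC_\Z$ be the set of primitive integral classes in $\cC$. Each $\alpha\in\cC_\Z$ has a fiber $S_\alpha$ with $|\chi(S_\alpha)|=\|\alpha\|$, and a pseudo-Anosov monodromy with dilatation $\lambda(\alpha)$. The monodromy is affine for a flat structure on $S_\alpha$. The derivatives of all the affine homeomorphisms of this structure form the {\em Veech group} of $\alpha$.

We study how often this group contains a parabolic element, in which case we call $\alpha$ {\em parabolic}. Every fiber which generates a Teichm\"uller curve is parabolic. By a theorem of Hubert and Lanneau \cite{HL}, a parabolic class is {\em totally real}, meaning that its {\em trace field} $\Q(\lambda(\alpha)+\lambda(\alpha)^{-1})$ is totally real.

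Leininger, Rafi, Rouse, Shinkle and Verberne \cite[Theorem 1.3]{LRRSV} proved that the parabolic classes project to a discrete subset of $F$, {\em provided that Lehmer's conjecture is true}. With the same proviso, they proved that there are finitely many parabolic classes when the dilatations accumulate only at $1$ \cite[Theorem 4.2]{LRRSV}. They could dispense with the conjecture for classes pulled back from a non-orientable fibered manifold double covered by $M$ \cite[Section 4]{LRRSV}.

We remove the conjecture from both theorems. Dobrowolski's unconditional bound \cite{Do} misses Lehmer's by a power of a logarithm, and we show that this loss can be afforded. Over a compact part of $F$ this is quickly seen. Near the boundary of $F$ we use a weighted graph which computes all the dilatations of the cone, and compare it with its subgraph of light edges.

\subsection{Parabolic fibers}

Write $b$ for the first Betti number of $M$.

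\announce{discrete}{Each compact subset of $F$ contains $\alpha/\|\alpha\|$ for only finitely many totally real $\alpha\in\cC_\Z$. The number of totally real classes of norm at most $R$ is $O(R^{b-1}\log^3R)$ as $R\to\infty$. In particular, both statements hold for parabolic classes.}

For comparison, when $b\ge2$ the number of all classes in $\cC_\Z$ of norm at most $R$ has order $R^b$.

\announce{finite}{Suppose that $\cC_\Z$ contains infinitely many totally real classes. Then it contains an infinite arithmetic progression along which the dilatations strictly decrease to a limit greater than $1$. Hence, if $\{\lambda(\alpha)\mid\alpha\in\cC_\Z\}$ has no accumulation point other than $1$, then only finitely many classes are parabolic.}

Finiteness does need a hypothesis.

\announce{example}{There is a hyperbolic link complement with a fibered face whose cone contains infinitely many parabolic classes.}

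\subsection{Degrees and Teichm\"uller curves}

The comparison with light edges also bounds the logarithmic Weil height $h$ of every dilatation in the cone. This has the following consequences.

\announce{degree}{There are $c,C>0$ such that every $\alpha\in\cC_\Z$ satisfies
$$h(\lambda(\alpha))\le\frac{C}{\|\alpha\|}\qquad\mbox{and}\qquad
\frac{c\,\|\alpha\|}{\log^3(2\|\alpha\|)}\le\deg\lambda(\alpha)\le3\|\alpha\|.$$}

The upper bound on the degree is Thurston's. Over compact subsets of $F$, a linear lower bound follows from Dimitrov's proof of the Schinzel--Zassenhaus conjecture \cite{Di}. That result gives no growth along sequences whose dilatations stay away from $1$, while Theorem \ref{degree} holds on the whole cone.

\announce{abelian}{Only finitely many fibers of $M$ have a trace field which is an abelian extension of $\Q$.}

All the Teichm\"uller curves in McMullen's survey \cite{McS} have abelian trace field. Together with their covers, they therefore account for only finitely many fibers of any one manifold.

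\subsection{Small dilatations}

There is also a bound which does not refer to a $3$--manifold.

\announce{uniform}{There is an absolute constant $c>0$ such that every pseudo-Anosov homeomorphism $\phi\colon S\to S$ with totally real trace field satisfies
$$\log\lambda(\phi)\ge\frac{c}{|\chi(S)|^{1/2}\,\log^{7/2}(2|\chi(S)|)}.$$}

It follows that, in large genus, the least dilatation is not a Salem number and is not attained in a Veech group with a parabolic element (Corollary \ref{least}).

\medskip\noindent{\bf Remarks}

\smallskip\noindent(1)\quad We do not prove that $M$ has only finitely many fibers with lattice Veech group. Theorems \ref{finite} and \ref{abelian} each give this under an extra hypothesis; see Section \ref{questions}.

\smallskip\noindent(2)\quad Fibers may have punctures. All the statements hold whether or not affine homeomorphisms are required to preserve the punctures.

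\medskip
Sections \ref{surfaces} and \ref{numbers} collect what we need about surfaces and about algebraic numbers. The weighted graph is introduced in Section \ref{graphs}. We use it to prove Theorems \ref{discrete} and \ref{finite} in Section \ref{real}, and Theorems \ref{degree} and \ref{abelian} in Section \ref{heights}. Section \ref{links} contains the example. In Section \ref{applications} we prove Theorem \ref{uniform} and ask some questions.

\section{Surfaces and Veech groups}\label{surfaces}

General references for this section are Thurston \cite{T} and the seminar notes \cite{FLP}. Surfaces are connected, oriented, of finite type and of negative Euler characteristic, and their homeomorphisms preserve orientation.

\subsection{Dilatations}\label{dilatations}

Let $\phi\colon S\to S$ be pseudo-Anosov with dilatation $\lambda=\lambda(\phi)>1$. Then $\lambda$ is an algebraic unit of degree at most $3|\chi(S)|$, and each of its Galois conjugates $z$ satisfies
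\begin{equation}\label{annulus}
\lambda^{-1}\le|z|\le\lambda
\end{equation}
(see \cite{T} and Fried \cite{F3}). The number $z+z^{-1}$ is real exactly when $z$ is real or $|z|=1$. So the trace field $\Q(\lambda+\lambda^{-1})$ is totally real if and only if every conjugate of $\lambda$ lies on the real line or on the unit circle.

\subsection{Parabolic elements}

The invariant foliations of $\phi$ define a flat structure on the closed surface obtained by filling in the punctures. Its Veech group is a discrete subgroup of $\mathrm{PSL}_2(\R)$, in which $D\phi$ is hyperbolic with trace $\pm(\lambda+\lambda^{-1})$.

\begin{theorem}[Hubert--Lanneau]\label{hl}
If the Veech group of $\phi$ contains a parabolic element, then the trace field of $\phi$ is totally real.
\end{theorem}

The statement in \cite{HL} is that a translation surface with two transverse parabolic elements has totally real trace field. To deduce the form above, pass to the orientation double cover, to which all affine maps lift. A parabolic element and its conjugate by $D\phi$ are transverse, because in a discrete group a parabolic and a hyperbolic element have no common fixed point.

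\subsection{Thurston's construction}

Let $A$ and $B$ be transverse multicurves on $S$ such that every component of $S\setminus(A\cup B)$ is a once-punctured disk. Let $T_A$ and $T_B$ be the products of the positive Dehn twists about their components. The {\em intersection graph} has a vertex for each curve and an edge for each crossing.

\begin{theorem}[Thurston]\label{thurston}
There is a flat structure on $S$, singular only at the punctures, for which $T_A$ and $T_B$ are affine with derivatives
$$\begin{pmatrix}1&\mu\\0&1\end{pmatrix}\qquad\mbox{and}\qquad\begin{pmatrix}1&0\\-\mu&1\end{pmatrix},$$
where $\mu$ is the spectral radius of the intersection graph. If $\mu>2$, then $T_AT_B$ is pseudo-Anosov, and its foliations are straight in this structure.
\end{theorem}

The construction is in \cite{T}, and the description of $\mu$ as the spectral radius of the graph is due to Leininger \cite[Proposition 5.1]{Le}.

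\section{Algebraic numbers}\label{numbers}

\subsection{Measures and heights}

For an algebraic integer $\xi$ of degree $d$, the {\em Mahler measure} and the {\em height} are
$$\Omega(\xi)=\prod_z\max\{1,|z|\}\qquad\mbox{and}\qquad h(\xi)=\frac{\log\Omega(\xi)}{d},$$
where $z$ runs over the conjugates of $\xi$. In the next two theorems $\xi$ is neither zero nor a root of unity. Lehmer's conjecture asserts that $\log\Omega(\xi)$ is then bounded below by a positive constant. We use instead the following weak forms of the main results of \cite{Do} and \cite{AZ}.

\begin{theorem}[Dobrowolski]\label{dob}
There is an absolute constant $c_0>0$ such that $\log\Omega(\xi)\ge c_0/\log^3(2d)$.
\end{theorem}

\begin{theorem}[Amoroso--Zannier]\label{az}
There is an absolute constant $c_1>0$ such that $h(\xi)\ge c_1$ whenever $\xi$ has degree at most $2$ over an abelian extension of $\Q$.
\end{theorem}

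Since $\log(6n)\le3\log(2n)$ for $n\ge1$, every pseudo-Anosov $\phi\colon S\to S$ satisfies
\begin{equation}\label{dobpa}
\log\Omega(\lambda(\phi))\ge\frac{c_0}{27\log^3(2|\chi(S)|)}.
\end{equation}

\subsection{Real conjugates}

The next lemma is needed only for Theorem \ref{uniform}. It is an instance of the well known equidistribution of conjugates of numbers of small height (see Mignotte \cite{Mi}), and we include a proof of the form we use.

\begin{lemma}\label{realcount}
Let $\lambda>1$ be an algebraic integer of degree $d\ge2$ with $\epsilon=\log\lambda\le1$. Suppose that each conjugate of $\lambda$ satisfies {\rm(\ref{annulus})} and is real or of modulus one. Then the number $r$ of real conjugates satisfies
$$r\le2\max\left\{3e^8\epsilon d,\ \sqrt{d\log d}\right\}.$$
\end{lemma}

\begin{proof}
Number the conjugates $z_1,\dots,z_d$ so that $z_1,\dots,z_k$ are real and of the same sign, with $k\ge r/2$. These $k$ numbers lie in an interval of length $\lambda-\lambda^{-1}\le3\epsilon$. We may assume that $k\ge2$ and $k\ge3e^8\epsilon d$, since otherwise we are done.

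The Vandermonde matrix with rows $(1,z_i,\dots,z_i^{d-1})$ has determinant of modulus at least $1$, as its square is a nonzero integer. Replace the first $k$ rows by their divided differences of orders $0,\dots,k-1$. This divides the determinant by $\prod_{i<j\le k}(z_j-z_i)$, which has modulus at most $\prod_{m=0}^{k-1}(3\epsilon)^m$. By the mean value theorem, the entries of the row of order $m$ have modulus at most $d^m\lambda^d/m!$. The entries of the other real rows have modulus at most $\lambda^d$, and the remaining entries have modulus $1$. Hadamard's inequality gives
$$1\le d^{d/2}\,e^{r\epsilon d}\prod_{m=0}^{k-1}\frac{(3\epsilon d)^m}{m!}.$$
We have $3\epsilon d\le e^{-8}k$ and $k^m/m!\le e^k$. So the product is at most $e^{-4k(k-1)+k^2}\le e^{-k^2}$. Also $r\epsilon d\le2k\epsilon d\le k^2/2$. Therefore $k^2\le d\log d$.
\end{proof}

\section{Fibered faces and weighted graphs}\label{graphs}

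In Sections \ref{graphs}--\ref{heights}, the letters $c$ and $C$ denote positive constants which depend only on $M$ and $F$, and which may change from line to line.

\subsection{The graph of a fibered face}

By a {\em cycle} in a directed graph we mean a nonempty closed directed path, up to the choice of starting point. It is {\em simple} if it repeats no vertex. Every cycle is, as a $1$--chain, a sum of simple cycles.

\begin{theorem}[Fried]\label{fried}
There are a finite strongly connected directed graph $\cG$ and a map $\cG\to M$ with the following properties.
\begin{enumerate}
\item A class $\alpha\in H^1(M;\R)$ lies in $\cC$ if and only if $\alpha(\gamma)>0$ for every simple cycle $\gamma$ of $\cG$.
\item For $\alpha\in\cC_\Z$ we have
$$\lambda(\alpha)=\limsup_{T\to\infty}\ \#\{\mbox{cycles }\gamma\mid\alpha(\gamma)\le T\}^{1/T}.$$
\end{enumerate}
\end{theorem}

See \cite{F1}, \cite{F2} and \cite[Expos\'e 14]{FLP}, and also McMullen \cite{McP}, \cite{McC}. One takes for $\cG$ the transition graph of a Markov partition for one monodromy in the cone. The classes of $\cC_\Z$ are dual to the cross sections of its suspension flow, and the first return maps are their monodromies. (Punctures are first blown up to boundary circles.) Part (1) is Fried's criterion for the existence of a cross section. Part (2) holds because primitive cycles correspond to closed orbits, with finitely many exceptions, and the dilatation is the growth rate of periodic orbits.

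We fix $\cG$, and let $E$ be its number of edges. By (1), the closure $\overline\cC$ is the rational polyhedral cone on which $\alpha(\gamma)\ge0$ for all simple cycles $\gamma$.

\subsection{Weights}

A {\em weight} for an integral class $\alpha\in\overline\cC$ is a function $w$ from the edges of $\cG$ to $\Z_{\ge0}$ whose sum over each cycle $\gamma$ is $\alpha(\gamma)$. We write $|w|$ for its largest value.

\begin{lemma}\label{weights}
Every integral class $\alpha\in\overline\cC$ has a weight, and every weight $w$ for $\alpha$ satisfies $c\|\alpha\|\le|w|\le C\|\alpha\|$.
\end{lemma}

\begin{proof}
Represent the pullback of $\alpha$ to $\cG$ by an integral cochain $w_0$, and fix a vertex $o$. Since $\alpha$ is nonnegative on cycles, $w_0$ has a least sum $p(v)$ over the directed paths from $o$ to $v$. For an edge $e$ from $v$ to $v'$, put $w(e)=w_0(e)+p(v)-p(v')$. This is a weight.

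Let $N(\alpha)$ be the maximum of $\alpha$ over the simple cycles. Every edge lies on a simple cycle, so any weight satisfies $|w|\le N(\alpha)\le E|w|$. The function $N$ is continuous and homogeneous on $\overline\cC$. If $N(\eta)=0$, then both $\eta$ and $-\eta$ lie in $\overline\cC$. This forces $\eta=0$, because $\overline\cC$ is the cone on a face of the unit ball of a norm. Hence $N$ is comparable to $\|\cdot\|$ on $\overline\cC$.
\end{proof}

For $u>0$, let $A_w(u)$ be the matrix whose $(v,v')$ entry is the sum of $u^{w(e)}$ over the edges $e$ from $v$ to $v'$. It is nonnegative and irreducible. We write $\rho$ for spectral radius, and recall the following part of Perron--Frobenius theory:
\begin{equation}\label{pf}
\mbox{if $A$ is irreducible, $0\le A'\le A$ and $A'\ne A$, then $\rho(A')<\rho(A)$.}
\end{equation}

\begin{lemma}\label{radius}
Let $w$ be a weight for $\alpha\in\cC_\Z$. Then $\rho(A_w(u))$ is strictly increasing in $u$, and equals $1$ at $u=\lambda(\alpha)^{-1}$.
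\end{lemma}

\begin{proof}
The first claim follows from (\ref{pf}), as $w\ne0$. The series $\sum_{k\ge1}\mathrm{tr}\,A_w(u)^k$ is the sum of $u^{\alpha(\gamma)}$ over the cycles $\gamma$ with a chosen starting point. A cycle $\gamma$ has length at most $E\alpha(\gamma)$, so by Theorem \ref{fried}(2) this power series has radius of convergence $\lambda(\alpha)^{-1}$. It converges when $\rho(A_w(u))<1$ and diverges when $\rho(A_w(u))>1$. The second claim follows by continuity of $\rho$.
\end{proof}

\subsection{Polynomials}

A {\em multicycle} $\Gamma$ is a possibly empty set of pairwise vertex-disjoint simple cycles. Let $\alpha(\Gamma)$ be the sum of $\alpha$ over its members, and let $L\ge2$ be the number of multicycles in $\cG$. For $\alpha\in\cC_\Z$, expanding the determinant gives
$$P_\alpha(u):=\det(I-A_w(u))=\sum_\Gamma(-1)^{\#\Gamma}u^{\alpha(\Gamma)}.$$
This is an integral polynomial with constant term $1$, and it vanishes at $\lambda(\alpha)^{-1}$ by Lemma \ref{radius}.

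For a set $\cH$ of edges, let $P^\cH_\alpha$ be the same sum, taken over the multicycles whose edges all lie in $\cH$.

\begin{lemma}\label{nonzero}
If $\cH$ omits an edge of $\cG$, then $P^\cH_\alpha(\lambda(\alpha)^{-1})\ne0$.
\end{lemma}

\begin{proof}
This number is $\det(I-A')$, where $A'$ is obtained from $A_w(\lambda(\alpha)^{-1})$ by discarding the edges outside $\cH$. By (\ref{pf}) and Lemma \ref{radius}, $\rho(A')<1$.
\end{proof}

\section{Totally real fibers}\label{real}

In this section we prove the following two theorems. In each, the assertion about parabolic classes follows from the one about totally real classes by Theorem \ref{hl}.

\begin{theorem}\label{discrete}
Each compact subset of $F$ contains $\alpha/\|\alpha\|$ for only finitely many totally real $\alpha\in\cC_\Z$. The number of totally real classes of norm at most $R$ is $O(R^{b-1}\log^3R)$ as $R\to\infty$. In particular, both statements hold for parabolic classes.
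\end{theorem}

\begin{theorem}\label{finite}
Suppose that $\cC_\Z$ contains infinitely many totally real classes. Then it contains an infinite arithmetic progression along which the dilatations strictly decrease to a limit greater than $1$. Hence, if $\{\lambda(\alpha)\mid\alpha\in\cC_\Z\}$ has no accumulation point other than $1$, then only finitely many classes are parabolic.
\end{theorem}

\subsection{A lower bound for the dilatation}

Bounding the contribution of the real conjugates to the Mahler measure, as we do next, is the strategy of \cite[Section 4]{LRRSV}. We understand the idea to be due to Hironaka.

\begin{proposition}\label{lower}
If $\alpha\in\cC_\Z$ is totally real, then
$$\log\lambda(\alpha)\ge\frac{c}{\log^3(2\|\alpha\|)}.$$
\end{proposition}

\begin{proof}
The polynomial $P_\alpha$ is nonzero and has at most $L$ terms. By Descartes' rule of signs it has fewer than $2L$ nonzero real roots. The reciprocal of each conjugate of $\lambda=\lambda(\alpha)$ is a root, so $\lambda$ has fewer than $2L$ real conjugates. These have modulus at most $\lambda$, and all the others have modulus $1$. Thus $\log\Omega(\lambda)\le2L\log\lambda$, and we conclude by (\ref{dobpa}).
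\end{proof}

\subsection{Discreteness}

\begin{proof}[Proof of Theorem \ref{discrete}]
Let $\alpha$ be totally real, and let $\gamma$ be a simple cycle on which $\alpha$ is least. Moving the constant term to one side of the equation $P_\alpha(\lambda(\alpha)^{-1})=0$ gives $1\le L\lambda(\alpha)^{-\alpha(\gamma)}$. By Proposition \ref{lower},
\begin{equation}\label{slab}
1\le\alpha(\gamma)\le C\log^3(2\|\alpha\|).
\end{equation}
Given a compact set $K\subset F$, there is $\delta>0$ such that every class in $K$ is at least $\delta$ on every simple cycle. If $\alpha/\|\alpha\|\in K$, then (\ref{slab}) gives $\delta\|\alpha\|\le C\log^3(2\|\alpha\|)$. This bounds $\|\alpha\|$ and proves the first claim.

For the second, note that each simple cycle $\gamma$ defines a nonzero linear form on $H^1(M;\R)$. So for each integer $m$ there are $O(R^{b-1})$ integral classes of norm at most $R$ with $\alpha(\gamma)=m$, uniformly in $m$. By (\ref{slab}), only $O(\log^3R)$ pairs $(\gamma,m)$ occur.
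\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\alpha_1,\alpha_2,\dots$ be distinct totally real classes, with weights $w_k$, dilatations $\lambda_k$ and norms $n_k\to\infty$. By Lemma \ref{weights} we may pass to a subsequence for which
$$w_k/n_k\to w_\infty\qquad\mbox{and}\qquad\alpha_k/n_k\to\eta\in\overline\cC\setminus\{0\}.$$
Let $\cH$ be the set of edges on which $w_\infty$ vanishes. Then $\eta$ vanishes on every cycle in $\cH$. Moreover, there is $\delta>0$ such that $w_k(e)\ge\delta n_k$ for all $e\notin\cH$ and all large $k$.

\medskip\noindent{\bf Claim}\quad{\sl Two distinct simple cycles in $\cH$ share a vertex.}\medskip

Each term of $P_{\alpha_k}-P^\cH_{\alpha_k}$ has exponent at least $\delta n_k$. Since $P_{\alpha_k}(\lambda_k^{-1})=0$, Proposition \ref{lower} gives
\begin{equation}\label{tiny}
\left|P^\cH_{\alpha_k}(\lambda_k^{-1})\right|\le L\lambda_k^{-\delta n_k}\le L\exp\left(-\frac{c\,\delta n_k}{\log^3(2n_k)}\right).
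\end{equation}
Suppose that the claim fails. Then the simple cycles $\gamma_1,\dots,\gamma_r$ in $\cH$ are pairwise disjoint, and $0\le r\le E$. Using Proposition \ref{lower} again,
$$P^\cH_{\alpha_k}(\lambda_k^{-1})=\prod_{i=1}^r\left(1-\lambda_k^{-\alpha_k(\gamma_i)}\right)\ge\left(1-\lambda_k^{-1}\right)^E\ge\frac{c}{\log^{3E}(2n_k)}.$$
For large $k$ this contradicts (\ref{tiny}), and the claim is proved.

Let $\gamma$ and $\gamma'$ be the two cycles. The classes in $\overline\cC$ which vanish on both form a rational polyhedral cone. It contains $\eta$, and hence contains a nonzero integral class $\zeta$. Choose any $\beta\in\cC_\Z$. As $\beta(\gamma)>0=\zeta(\gamma)$, the classes $\beta$ and $\zeta$ are linearly independent. In an integral basis, let $D>0$ be the absolute value of a nonzero $2\times2$ minor of the pair $(\beta,\zeta)$, and put
$$\beta_j=\beta+jD\zeta\in\cC,\qquad j=0,1,2,\dots.$$
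The pairs $(\beta_j,\zeta)$ and $(\beta,\zeta)$ have the same minors. So a prime dividing $\beta_j$ divides $D$, and therefore divides $\beta$. Thus every $\beta_j$ is primitive.

If $w$ and $w'$ are weights for $\beta$ and $\zeta$, then $w+jDw'$ is a weight for $\beta_j$. Write $A_j(u)$ for its matrix. Since $w'\ne0$, (\ref{pf}) shows that $\rho(A_j(u))$ is strictly decreasing in $j$ for each $u\in(0,1)$. By Lemma \ref{radius}, so is $\lambda(\beta_j)$.

Finally, let $m=\max\{\beta(\gamma),\beta(\gamma')\}$ and $u=2^{-1/m}$, and let $v$ be a common vertex of $\gamma$ and $\gamma'$. Distinct words in $\gamma$ and $\gamma'$ give distinct closed paths at $v$, and $\beta_j$ agrees with $\beta$ on both cycles. Hence
$$\sum_{k\ge1}\left(A_j(u)^k\right)_{vv}\ge\sum_{i\ge1}\left(u^{\beta(\gamma)}+u^{\beta(\gamma')}\right)^i=\infty.$$
So $\rho(A_j(u))\ge1$, and $\lambda(\beta_j)\ge2^{1/m}$ for all $j$.
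\end{proof}

\section{Heights and degrees}\label{heights}

\begin{theorem}\label{degree}
There are $c,C>0$ such that every $\alpha\in\cC_\Z$ satisfies
$$h(\lambda(\alpha))\le\frac{C}{\|\alpha\|}\qquad\mbox{and}\qquad
\frac{c\,\|\alpha\|}{\log^3(2\|\alpha\|)}\le\deg\lambda(\alpha)\le3\|\alpha\|.$$
\end{theorem}

\begin{theorem}\label{abelian}
Only finitely many fibers of $M$ have a trace field which is an abelian extension of $\Q$.
\end{theorem}

We use Lenstra's gap principle \cite{Len}: if the exponents of a polynomial have a gap which is wide compared to the reciprocal of the height of a root, then that root is a root of the part below the gap. For our polynomials, Lemma \ref{nonzero} excludes this outcome.

\begin{proof}[Proof of Theorem \ref{degree}]
Let $d$, $\Omega$ and $h$ be the degree, measure and height of $\lambda(\alpha)$, and put $\xi=\lambda(\alpha)^{-1}$. As $\lambda(\alpha)$ is a unit, $\xi$ is an algebraic integer, and its conjugates $z$ satisfy
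$$\prod_{|z|\ge1}|z|=\Omega\qquad\mbox{and}\qquad\prod_{|z|<1}|z|=\Omega^{-1}.$$
Choose a weight $w$ for $\alpha$. Let $a_1<\dots<a_s$ be its positive values, so that $1\le s\le E$, and put $a_0=0$.

Fix $0\le i<s$, and let $\cH$ be the set of edges of weight at most $a_i$. By Lemma \ref{nonzero}, the algebraic integer $\theta=P^\cH_\alpha(\xi)$ is nonzero. The exponents in $P^\cH_\alpha$ are at most $Ea_i$, and those in $P_\alpha-P^\cH_\alpha$ are at least $a_{i+1}$. Every conjugate $z$ of $\xi$ is a root of $P_\alpha$, so
$$\left|P^\cH_\alpha(z)\right|=\left|(P_\alpha-P^\cH_\alpha)(z)\right|\le
\begin{cases}L|z|^{Ea_i}&\mbox{if }|z|\ge1,\\ L|z|^{a_{i+1}}&\mbox{if }|z|<1.\end{cases}$$
The norm of $\theta$ from $\Q(\xi)$ to $\Q$ is a nonzero integer. Multiplying over $z$ therefore gives $1\le L^d\,\Omega^{Ea_i-a_{i+1}}$, that is,
$$a_{i+1}\le Ea_i+\frac{\log L}{h}.$$
By induction, $|w|=a_s\le E^E(\log L)/h$. Lemma \ref{weights} now gives $h\le C/\|\alpha\|$.

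Since $d=(\log\Omega)/h$, the lower bound on $d$ follows from (\ref{dobpa}). The upper bound was recalled in Section \ref{dilatations}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
There are finitely many fibered faces \cite{TN}, so it is enough to treat one. The number $\lambda(\alpha)$ has degree at most $2$ over its trace field. If this field is abelian, then Theorems \ref{az} and \ref{degree} give $c_1\le C/\|\alpha\|$, which bounds $\|\alpha\|$.
\end{proof}

\section{A manifold with infinitely many parabolic fibers}\label{links}

\begin{theorem}\label{example}
There is a hyperbolic link complement with a fibered face whose cone contains infinitely many parabolic classes.
\end{theorem}

We use a sequence of links obtained by plumbing on longer and longer chains of Hopf bands. Such sequences were studied by Hironaka \cite{Hi}. Here the chain ends in a fork, which makes the complement depend only on the parity of its length. For even $n\ge2$, let $K_n\subset S^3$ be the closure of the positive $4$--braid
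$$\sigma_1\,\sigma_2^3\,\sigma_1\,\sigma_2^{\,n}\,\sigma_3\,\sigma_2^2\,\sigma_3.$$

\subsection{The complements}

\begin{lemma}\label{same}
The manifolds $S^3\setminus K_n$ are all homeomorphic.
\end{lemma}

\begin{proof}
The fourth strand is involved only in the pure braid $\sigma_3\sigma_2^2\sigma_3$, where it travels once around the second and third strands. It closes up to an unknotted component of $K_n$. This component bounds a disk which meets the rest of $K_n$ in two points, on the second and third strands, just after the block $\sigma_2^n$. Cut the link complement along this disk and reglue with a full twist. The effect is to replace $\sigma_2^n$ by $\sigma_2^{n+2}$, so $S^3\setminus K_n\cong S^3\setminus K_{n+2}$.
\end{proof}

\subsection{The monodromies}

We recall the standard description of the fibration of a positive braid link in which every generator occurs; see Stallings \cite{St} and Baader, Lewark and Liechti \cite{BLL}. The fiber is made of a disk for each strand and a band for each letter. A {\em brick} is a pair of consecutive occurrences of the same generator, and it determines a simple closed curve through the two bands. Two of these curves cross once if the bricks share a letter, or if they belong to adjacent generators and their letters alternate in the word. Otherwise they are disjoint. The fiber is a regular neighborhood of the union of the curves, and the monodromy is the product, in some order, of one positive Dehn twist about each.

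\begin{lemma}\label{monodromy}
The link $K_n$ has a fiber of Euler characteristic $-(n+5)$ whose monodromy is pseudo-Anosov and has a parabolic element in its Veech group.
\end{lemma}

\begin{proof}
There are $4$ disks and $n+9$ bands, which gives the Euler characteristic. The $n+5$ occurrences of $\sigma_2$ give bricks $v_1,\dots,v_{n+4}$, forming a path in the intersection graph. There is one brick for $\sigma_1$, which meets only $v_3$, and one for $\sigma_3$, which meets only $v_{n+3}$.

So the intersection graph is a tree. Let $A$ and $B$ be the multicurves given by its two color classes. For elements indexed by the vertices of a tree, in which non-adjacent ones commute, the products in all orders are conjugate \cite[Chapter V, \S6.1, Lemma 1]{Bo}. Hence the monodromy is conjugate to $T_AT_B$.

Deleting $v_1$ leaves a path with two leaves attached at each end. The vector equal to $1$ on these four leaves and to $2$ elsewhere is a positive eigenvector of this smaller tree, with eigenvalue $2$. By (\ref{pf}), the whole tree has spectral radius $\mu>2$. By Theorem \ref{thurston}, $T_AT_B$ is pseudo-Anosov, and the derivative of $T_A$ is a parabolic element of its Veech group.
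\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $M=S^3\setminus K_2$. It is hyperbolic by Lemma \ref{monodromy} and Thurston's theorem \cite{TH}. By Lemmas \ref{same} and \ref{monodromy}, it has a parabolic fibered class of norm $n+5$ for every even $n\ge2$. Infinitely many of these lie over one of the finitely many fibered faces.
\end{proof}

\section{Applications and questions}\label{applications}

\subsection{Small dilatations}

When no $3$--manifold is fixed, Lemma \ref{realcount} takes the place of Descartes' rule.

\begin{theorem}\label{uniform}
There is an absolute constant $c>0$ such that every pseudo-Anosov homeomorphism $\phi\colon S\to S$ with totally real trace field satisfies
$$\log\lambda(\phi)\ge\frac{c}{|\chi(S)|^{1/2}\,\log^{7/2}(2|\chi(S)|)}.$$
\end{theorem}

\begin{proof}
Let $\lambda=\lambda(\phi)$ have degree $d$ and $r$ real conjugates. As $\lambda$ is a unit greater than $1$, we have $d\ge2$. We may assume that $\epsilon=\log\lambda\le1$. By Theorem \ref{dob} and Lemma \ref{realcount},
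$$\frac{c_0}{\log^3(2d)}\le\log\Omega(\lambda)\le r\epsilon\le2\max\left\{3e^8\epsilon^2d,\ \epsilon\sqrt{d\log d}\right\}.$$
Whichever term is larger, $\epsilon$ is at least a constant multiple of $d^{-1/2}\log^{-7/2}(2d)$. Now use $d\le3|\chi(S)|$.
\end{proof}

\begin{corollary}\label{least}
For each $P>1$ there are, over all surfaces and up to conjugacy, only finitely many pseudo-Anosov homeomorphisms $\phi\colon S\to S$ with totally real trace field and $\lambda(\phi)^{|\chi(S)|}\le P$. In particular, for all large $g$, a pseudo-Anosov homeomorphism of least dilatation on the closed surface of genus $g$ has no parabolic element in its Veech group, and its dilatation is not a Salem number.
\end{corollary}

\begin{proof}
Theorem \ref{uniform} bounds $|\chi(S)|$ in terms of $P$, and each surface carries finitely many conjugacy classes of bounded dilatation \cite{AY}, \cite{Iv}. By Penner \cite{Pe}, the least dilatation $\delta_g$ in genus $g$ has $\delta_g^{2g-2}$ bounded. So its trace field is not totally real when $g$ is large. Theorem \ref{hl} then excludes parabolic elements. A Salem number is excluded because all its conjugates are real or of modulus one.
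\end{proof}

\subsection{Questions}\label{questions}

\begin{question}
Does a hyperbolic $3$--manifold have only finitely many fibers whose Veech group is a lattice?
\end{question}

A lattice Veech group contains a parabolic element. So in a counterexample, all but finitely many of the lattices would have non-abelian trace field, their degrees would be almost linear in the Thurston norm, and the classes would approach the boundary of the face as in (\ref{slab}).

\begin{question}
Is there a closed hyperbolic $3$--manifold with infinitely many parabolic fibers?
\end{question}

\begin{question}
Can the logarithm be removed from Proposition \ref{lower}?
\end{question}

Lehmer's conjecture implies that it can. The totally real classes would then lie in finitely many hyperplanes $\alpha(\gamma)=m$.

\begin{thebibliography}{99}

\bibitem{AZ} F Amoroso, U Zannier, {\em A relative Dobrowolski lower bound over abelian extensions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 29 (2000) 711--727

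\bibitem{AY} P Arnoux, J-C Yoccoz, {\em Construction de diff\'eomorphismes pseudo-Anosov}, C. R. Acad. Sci. Paris S\'er. I 292 (1981) 75--78

\bibitem{BLL} S Baader, L Lewark, L Liechti, {\em Checkerboard graph monodromies}, Enseign. Math. 64 (2018) 65--88

\bibitem{Bo} N Bourbaki, {\em Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann (1968)

\bibitem{Di} V Dimitrov, {\em A proof of the Schinzel--Zassenhaus conjecture on polynomials}, arXiv:1912.12545

\bibitem{Do} E Dobrowolski, {\em On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. 34 (1979) 391--401

\bibitem{FLP} A Fathi, F Laudenbach, V Po\'enaru, {\em Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979)

\bibitem{F1} D Fried, {\em The geometry of cross sections to flows}, Topology 21 (1982) 353--371

\bibitem{F2} D Fried, {\em Flow equivalence, hyperbolic systems and a new zeta function for flows}, Comment. Math. Helv. 57 (1982) 237--259

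\bibitem{F3} D Fried, {\em Growth rate of surface homeomorphisms and flow equivalence}, Ergodic Theory Dynam. Systems 5 (1985) 539--563

\bibitem{Hi} E Hironaka, {\em Salem--Boyd sequences and Hopf plumbing}, Osaka J. Math. 43 (2006) 497--516

\bibitem{HL} P Hubert, E Lanneau, {\em Veech groups without parabolic elements}, Duke Math. J. 133 (2006) 335--346

\bibitem{Iv} N\,V Ivanov, {\em Coefficients of expansion of pseudo-Anosov homeomorphisms}, Zap. Nauchn. Sem. LOMI 167 (1988) 111--116

\bibitem{Le} C\,J Leininger, {\em On groups generated by two positive multi-twists: Teichm\"uller curves and Lehmer's number}, Geom. Topol. 8 (2004) 1301--1359

\bibitem{LRRSV} C\,J Leininger, K Rafi, N Rouse, E Shinkle, Y Verberne, {\em Fibered $3$--manifolds and Veech groups}, arXiv:2212.13320

\bibitem{Len} H\,W Lenstra Jr, {\em Finding small degree factors of lacunary polynomials}, in: Number theory in progress, Vol. 1, de Gruyter (1999) 267--276

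\bibitem{McP} C\,T McMullen, {\em Polynomial invariants for fibered $3$--manifolds and Teichm\"uller geodesics for foliations}, Ann. Sci. \'Ecole Norm. Sup. (4) 33 (2000) 519--560

\bibitem{McC} C\,T McMullen, {\em Entropy and the clique polynomial}, J. Topol. 8 (2015) 184--212

\bibitem{McS} C\,T McMullen, {\em Billiards and Teichm\"uller curves}, Bull. Amer. Math. Soc. 60 (2023) 195--250

\bibitem{Mi} M Mignotte, {\em Sur un th\'eor\`eme de M. Langevin}, Acta Arith. 54 (1989) 81--86

\bibitem{Pe} R\,C Penner, {\em Bounds on least dilatations}, Proc. Amer. Math. Soc. 113 (1991) 443--450

\bibitem{St} J\,R Stallings, {\em Constructions of fibred knots and links}, Proc. Sympos. Pure Math. 32, Part 2, Amer. Math. Soc. (1978) 55--60

\bibitem{TN} W\,P Thurston, {\em A norm for the homology of $3$--manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130

\bibitem{T} W\,P Thurston, {\em On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988) 417--431

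\bibitem{TH} W\,P Thurston, {\em Hyperbolic structures on $3$--manifolds, II: Surface groups and $3$--manifolds which fiber over the circle}, arXiv:math/9801045

\end{thebibliography}

\end{document}
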